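\documentclass{amsart}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cond}{\operatorname{cond}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Sum-product estimates for ill-conditioned matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solymosi and Wong obtained the sum-product exponent $4/3$ for sets of well-conditioned matrices whose ratios have invertible differences. For $2$ by $2$ complex matrices we remove the assumption on the condition number and raise the exponent to $4/3+c$, where $c>0$ is absolute. For larger matrices we get the same exponent, assuming only that each matrix becomes well-conditioned after its columns are rescaled. In both cases, the exponent $4/3-o(1)$ holds as soon as the matrices themselves have invertible differences.
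\end{abstract}

\maketitle

\section{Introduction}

\subsection{Packings of balls}
In a real normed space of dimension $D$, a ball meets at most $3^D$ pairwise disjoint balls that are at least as large, as one sees by comparing volumes. This is the estimate behind Hadwiger's bound on kissing numbers \cite{HAD}. Solymosi and Wong \cite{SOLWON} used that bound as follows: if each point of a finite set is surrounded by the ball reaching to its nearest neighbour, then these balls have bounded overlap. This fails once the balls are enlarged by any fixed factor, so it leaves no room for approximation. We will use a substitute which does.

\begin{theorem}\label{thmpacking}
Let $\Lambda$ be a finite set of at least three points in a real normed space of dimension $D$, and let $T$ be a linear operator of norm at most $1$. There are $\gg_D|\Lambda|$ ordered pairs $(\lambda,\mu)$ of distinct points of $\Lambda$ for which the closed balls with centre $\lambda+T(\mu-\lambda)$ and radius $\norm{\mu-\lambda}/100$ are pairwise disjoint.
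\end{theorem}

Here and below, the constants hidden in $\gg$, $\ll$ and $O(\cdot)$ depend only on the parameters in the subscript.

\subsection{Sum-product problems}
For a finite subset $\A$ of a ring, let $\A+\A$ and $\A\A$ be the sets of sums and of products of two elements of $\A$. The problem of Erd\H{o}s and Szemer\'edi \cite{ERDSZE} is to find large exponents $\gamma$ with
$$\max(|\A+\A|,|\A\A|)\geq|\A|^{\gamma-o(1)}.$$
The exponent $4/3$ is due to Solymosi \cite{SOL} for real numbers, to Konyagin and Rudnev \cite{KONRUD} for complex numbers, and to Solymosi and Wong \cite{SOLWON} for quaternions. Konyagin and Shkredov \cite{KONSHK} passed $4/3$ for the reals, where Jia and Shen \cite{JIASHE} have now reached $1.3387$, and Basit and Lund \cite{BASLUN} passed it for quaternions. The exponent $2$ fails already for the reals \cite{BSSZ}.

Less is known for $k$ by $k$ complex matrices. Chang \cite{CHA} observed that some assumption is needed, and introduced the condition
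\begin{equation}\label{diff}
\det(a-b)\neq0\quad\text{for all distinct }a,b\in\A.
\end{equation}
Under (\ref{diff}), the exponent $5/4$ was proved by Solymosi and Vu \cite{SOLVU} for well-conditioned matrices, and by Solymosi and Tao \cite{SOLTAO} in general. Solymosi and Wong \cite{SOLWON} reached $4/3$ for sets of invertible matrices under two assumptions. The first is that the condition numbers $\cond(a)=\norm{a}\norm{a^{-1}}$ are bounded. The second, stated there in terms of block matrices, is that
\begin{equation}\label{block}
\det(\lambda-\mu)\neq0\quad\text{for all distinct }\lambda,\mu\in\A\A^{-1}.
\end{equation}
This implies (\ref{diff}), and they suggested that (\ref{diff}) might be enough.

We improve the exponent in their theorem and relax both assumptions. Let $m(\A)$ be the largest number of elements $a\in\A$ satisfying a single equation $ax=y$ or $a^{T}x=y$, where $x,y\in\Cplx^k$ and $x\neq0$. Thus (\ref{diff}) says that $m(\A)=1$. For $k=2$, the condition number disappears altogether.

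\begin{theorem}\label{thmtwo}
There are absolute constants $c,C>0$ such that every set $\A$ of $n\geq2$ invertible $2$ by $2$ complex matrices satisfies
$$|\A+\A|^2|\A\A|\geq\frac{n^4}{m(\A)\,e^{C\sqrt{\log n}}}.$$
If \textup{(\ref{block})} holds, then
$$\max(|\A+\A|,|\A\A|)\gg n^{4/3+c}.$$
\end{theorem}

In particular, the exponent $4/3+c$ holds, with absolute constants, in every quaternion division algebra over a field of characteristic zero. Indeed, a finite subset lies in such an algebra over a finitely generated field. That algebra embeds in the ring of $2$ by $2$ complex matrices, and (\ref{block}) is automatic.

For general $k$ we use the operator $1$-norm $\norm{a}=\max_j\sum_i|a_{ij}|$. Let $\tilde a$ be obtained from an invertible matrix $a$ by dividing each column by its $1$-norm, and put $\kappa(a)=\norm{\tilde a^{-1}}$. This is the \emph{scaled condition number} of $a$ (see van der Sluis \cite{SLU}). We always have $\kappa(a)\leq\cond(a)$, and $\kappa(a)$ is unchanged when $a$ is multiplied on the right by an invertible diagonal matrix, however ill-conditioned.

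\begin{theorem}\label{thmmatrix}
There is an absolute constant $c>0$ with the following property. Let $\A$ be a set of $n\geq2$ invertible $k$ by $k$ complex matrices with $\kappa(a)\leq M$ for all $a\in\A$. Then
$$|\A+\A|^2|\A\A|\gg_{k,M}\frac{n^4}{m(\A)(\log n)^{k+2}}.$$
If \textup{(\ref{block})} holds, then
$$\max(|\A+\A|,|\A\A|)\gg_{k,M}n^{4/3+c}.$$
\end{theorem}

\begin{remark}
The factor $m(\A)$ cannot be replaced by a smaller power of it. For the matrices $\left(\begin{smallmatrix}1&i/n\\0&1\end{smallmatrix}\right)$, $1\leq i\leq n$, considered in \cite{SOLWON}, we have $m(\A)=n$ and $|\A+\A|^2|\A\A|<8n^3$.
\end{remark}

Section \ref{sectionmatrix} contains the proofs of Theorem \ref{thmpacking} and of the first half of Theorem \ref{thmmatrix}. The second half is proved in Section \ref{sectionsaving}. In Section \ref{sectiontwo}, we reduce arbitrary $2$ by $2$ matrices to those with bounded $\kappa$.

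\section{General matrices}\label{sectionmatrix}
For a finite set $\A$ of invertible matrices, write
$$\A_\lambda=\{b\in\A:\lambda b\in\A\}\quad\text{and}\quad\A^\rho=\{b\in\A:b\rho\in\A\}.$$
We think of $\A_\lambda$ as the part of $\A\times\A$ on the line through the origin with slope $\lambda$. The \emph{energy} $E(\A)$ is the number of solutions of $ab^{-1}=cd^{-1}$ in $\A$. Since
\begin{equation}\label{swap}
ab^{-1}-cd^{-1}=a(b^{-1}d-a^{-1}c)d^{-1},
\end{equation}
we have $E(\A)=\sum_\lambda|\A_\lambda|^2=\sum_\rho|\A^\rho|^2$. By (\ref{swap}) again, $E(\A)$, $|\A+\A|$, $m(\A)$ and condition (\ref{block}) are all preserved by transposition, and by replacing $\A$ with $g\A h$ for invertible $g,h$.

By the Cauchy--Schwarz inequality, each of the equations $ab=a'b'$, $ab^{-1}=a'b'^{-1}$ and $a^{-1}a'=b^{-1}b'$ has at most
\begin{equation}\label{mixed}
E(\A)^{1/2}E(\B)^{1/2}
\end{equation}
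solutions with $a,a'\in\A$ and $b,b'\in\B$. One more application gives
\begin{equation}\label{CS}
|\A|^4\leq|\A\A|\,E(\A)
\end{equation}
and
\begin{equation}\label{holder}
|\{(a_1,\ldots,a_4)\in\A_1\times\cdots\times\A_4:a_1a_2^{-1}a_3a_4^{-1}=I\}|\leq\prod_{i=1}^4E(\A_i)^{1/4}.
\end{equation}
It follows from (\ref{holder}) that $E^{1/4}$ is subadditive under unions. In view of (\ref{CS}), our task is to bound $E(\A)$ from above. We begin with the geometric ingredient. The last step of its proof is in the spirit of the well-separated pair decomposition \cite{CALKOS}.

\begin{proof}[Proof of Theorem \ref{thmpacking}]
Repeatedly remove from $\Lambda$ a triple of smallest diameter. This gives $N=\lfloor|\Lambda|/3\rfloor$ triples $G_1,\ldots,G_N$ with diameters $r_1\leq\cdots\leq r_N$. Any three points taken from the triples with $r_i\geq r$ form a set of diameter at least $r$. Covering a ball by sets of smaller diameter, we see that
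\begin{equation}\label{sparse}
\text{a ball of radius $100r$ meets $O_D(1)$ triples $G_i$ with $r_i\geq r$.}
\end{equation}

Put $p(\lambda,\mu)=\lambda+T(\mu-\lambda)$. If $G_i=\{\lambda,\lambda',\mu\}$ with $\norm{\lambda-\lambda'}=r_i$, then
$$\lambda-\lambda'=\big(p(\lambda,\mu)-p(\lambda',\mu)\big)+\big(p(\mu,\lambda)-p(\mu,\lambda')\big).$$
So two ordered pairs from $G_i$ give points $p$ at distance between $r_i/2$ and $3r_i$. Call the closed balls of radius $r_i/100$ around these two points the \emph{candidates} of $G_i$. For $i=1,\ldots,N$ in turn, select a candidate of $G_i$ disjoint from the balls already selected, if there is one, and otherwise skip $i$. Let $Y$ be the set of centres of the selected balls. It suffices to show that $O_D(|Y|)$ indices are skipped.

List $Y$ as $y_1,y_2,\ldots$ so that each $y_j$, $j\geq2$, is as far as possible from $\{y_1,\ldots,y_{j-1}\}$, and call this distance $\varrho_j$. Suppose that $i$ is skipped. Then there are $y,y'\in Y$ within $r_i/50$ of the centres of its two candidates. Let $y_s$ and $y_t$ be the first points of the list within $r_i/10$ of $y$ and of $y'$, respectively. They are distinct, say $s<t$. Then $\varrho_t\leq\norm{y_s-y_t}\leq5r_i$. Also $\varrho_t>r_i/10$, because $y'$ is farther than $r_i/10$ from all of $y_1,\ldots,y_{t-1}$. Hence $r_i\geq\varrho_t/5$, and $G_i$ has a point within $2r_i\leq20\varrho_t$ of $y_t$. By (\ref{sparse}), each $t$ arises from $O_D(1)$ indices $i$.
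\end{proof}

We call a product $U\times V\subseteq\A\times\A$ a \emph{good box} if there are a submultiplicative norm $\norm{\cdot}_*$ and a matrix $\Theta$ with $\norm{\Theta}_*\leq1$ such that, for all $b\in U$ and $d\in V$, the matrix $b+d$ is invertible and
$$\norm{d(b+d)^{-1}-\Theta}_*\leq1/100.$$
In a good box we apply Theorem \ref{thmpacking} with this norm and with $Ty=y\Theta$. Following Solymosi \cite{SOL}, we add points on two lines. For $\lambda\neq\mu$, $b\in U\cap\A_\lambda$ and $d\in V\cap\A_\mu$, consider
\begin{equation}\label{sum}
(b+d,\ \lambda b+\mu d)\in(U+V)\times(\A+\A).
\end{equation}
The slope of this point is
$$(\lambda b+\mu d)(b+d)^{-1}=\lambda+(\mu-\lambda)\,d(b+d)^{-1},$$
which lies in the ball attached to $(\lambda,\mu)$ in Theorem \ref{thmpacking}. So pairs with disjoint balls produce different points. Moreover, for fixed $\lambda,\mu$, the point (\ref{sum}) determines $(\lambda-\mu)b$. As $\lambda-\mu$ has a non-zero row, the point arises from at most $m(\A)$ pairs $(b,d)$.

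\begin{lemma}\label{lemmabox}
If $|\A|\leq n$ and $U\times V$ is a good box, then
$$\sum_\lambda|U\cap\A_\lambda||V\cap\A_\lambda|\ll_km(\A)(\log n)^2\,|U+V||\A+\A|.$$
\end{lemma}

\begin{proof}
Split the contributing slopes into $O((\log n)^2)$ classes $\Lambda$ in which $u\leq|U\cap\A_\lambda|<2u$ and $v\leq|V\cap\A_\lambda|<2v$. A class with at most two slopes contributes at most $2|U||V|\leq2|U+V||\A+\A|$. For any other class, Theorem \ref{thmpacking} provides $\gg_k|\Lambda|uv/m(\A)$ distinct points (\ref{sum}).
\end{proof}

Let $\eta=1/1000$. We say that $\A$ is \emph{normalized} if every $a\in\A$ has the form
$$a=(I+e_a)D_a,\qquad\norm{e_a}\leq\eta,$$
where $D_a$ is diagonal with positive entries $D_a(j)$. If $\kappa\leq M$ on $\A$, we can split $\A$ into $O_{k,M}(1)$ classes in which the matrices $\tilde a$ are within $\eta/M$ of each other. Multiplying a class on the left by one of its $\tilde a^{-1}$ makes it normalized.

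\begin{lemma}\label{lemmapartition}
Let $\A$ be a normalized set, or the transpose of one, with $|\A|\leq n$. Then $\A\times\A$ can be partitioned into good boxes $U\times V$ so that every matrix lies in $U\cup V\cup(U+V)$ for only $O_k((\log n)^k)$ of the boxes.
\end{lemma}

\begin{proof}
Let $\A$ be normalized. Put $\iota_j(a)=\lfloor\log_{1+\eta}D_a(j)\rfloor$, and fix an integer $H$ with $(1+\eta)^{1-H}\leq\eta$.

We first make one partition for each column $j$. The pairs $(b,d)$ with $|\iota_j(b)-\iota_j(d)|<H$ are split according to the values of $\iota_j(b)$ and $\iota_j(d)$. For the pairs with $\iota_j(d)-\iota_j(b)\geq H$, sort the at most $2n$ distinct numbers of the form $\iota_j(b)+H-\frac12$ or $\iota_j(d)$, and cut the list in half. Form a box from the $b$ whose number is in the lower half and the $d$ whose number is in the upper half, and continue recursively in both halves. The remaining pairs are treated symmetrically. Every integer is a value of $\iota_j$ on $U\cup V$ for $O(\log n)$ of these boxes.

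Now take the common refinement of the $k$ partitions. For a pair $(b,d)$, put $D=D_b+D_d$ and $\Theta_{b,d}=D_dD^{-1}$. Then
$$b+d=(I+e)D,\qquad e=e_b(I-\Theta_{b,d})+e_d\Theta_{b,d}.$$
The columns of $e$ are convex combinations of those of $e_b$ and $e_d$, so $\norm{e}\leq\eta$. Thus $b+d$ is invertible, and the norm of its $j$-th column determines $\max(\iota_j(b),\iota_j(d))$ up to $O(1)$ choices. This proves the bound on the overlaps.

On a given box, each entry of $\Theta_{b,d}$ varies by at most $\eta$. Let $\Theta$ be one of the values of $\Theta_{b,d}$ there. The box is good, because
$$d(b+d)^{-1}-\Theta_{b,d}=(e_d\Theta_{b,d}-\Theta_{b,d}\,e)(I+e)^{-1}$$
has norm at most $3\eta$.

It remains to show that the transposed box is good. Let $W$ be the diagonal matrix with entries $W(j)=(1+\eta)^{i_j}$, where $i_j$ is the least value of $\max(\iota_j(b),\iota_j(d))$ on the box. Throughout the box, $W(j)\leq D(j)$ and $\min(D_b(j),D_d(j))\leq(1+\eta)W(j)$. Therefore
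$$W\big((b+d)^{-1}d-\Theta_{b,d}\big)W^{-1}=WD^{-1}\cdot(I+e)^{-1}(e_d-e_b)\cdot D_bD_dD^{-1}W^{-1}$$
has norm at most $3\eta$, and we may take $\norm{x}_*=\norm{Wx^TW^{-1}}$.
\end{proof}

Sum Lemma \ref{lemmabox} over these boxes, and use the subadditivity of $E^{1/4}$. Whenever $|\A|\leq n$ and $\kappa\leq M$ on $\A$, we get
\begin{equation}\label{energy1}
E(\A)\ll_{k,M}m(\A)(\log n)^{k+2}|\A+\A|^2.
\end{equation}
With (\ref{CS}), this is the first half of Theorem \ref{thmmatrix}.

\section{Beyond the exponent $4/3$}\label{sectionsaving}
In this section we show that (\ref{energy1}) is far from sharp when the energy is large.

\begin{proposition}\label{propsaving}
There is an absolute constant $0<c_0<1/3$ with the following property. If $\A$ is normalized and satisfies \textup{(\ref{block})}, and $n=|\A|$ is large in terms of $k$, then
$$E(\A)\leq n^{-c_0}\max(|\A+\A|^2,n^{8/3}).$$
\end{proposition}

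We need two known results. Let $E^+(\X)$ be the number of solutions of $x_1+x_2=x_3+x_4$ in $\X$.

\begin{theorem}[Balog--Szemer\'edi--Gowers, see \cite{TAOVU}]\label{BSG}
If $\X$ is a finite subset of an abelian group and $E^+(\X)\geq|\X|^3/K$ with $K\geq2$, then some $\B\subseteq\X$ has $|\B|\geq K^{-O(1)}|\X|$ and $|\B+\B|\leq K^{O(1)}|\X|$.
\end{theorem}

\begin{theorem}[Solymosi--Tao \cite{SOLTAO}]\label{ST}
Take $N$ points and $L$ affine subspaces of dimension $D$ in $\R^{2D}$, any two of the subspaces sharing at most one point. For every $\eps>0$, the number of incidences is at most $O_{D,\eps}(N^{2/3+\eps}L^{2/3})+\frac32N+\frac32L$.
\end{theorem}

Put $Q=n^{c_0}$ and $E=E(\A)$, and suppose for a contradiction that $E>\max(|\A+\A|^2,n^{8/3})/Q$. We write $X\lesssim Y$ for $X\leq Q^{O(1)}Y$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. The exponents $O(1)$ are absolute and independent of $c_0$. Powers of $\log n$ and constants depending on $k$ are absorbed by $Q$, since $n$ is large. As $c_0$ may be taken as small as we like, it is enough to derive $n^{0.01}\lesssim1$. Note that $m(\A)=1$, so (\ref{energy1}) gives
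\begin{equation}\label{subsets}
E(\B)\lesssim|\B+\B|^2\quad\text{for all }\B\subseteq\A.
\end{equation}
In particular $|\A+\A|^2\approx E\gtrsim n^{8/3}$.

The first step follows Konyagin and Shkredov \cite{KONSHK} and Basit and Lund \cite{BASLUN}: if we add along many more pairs of lines, the sums must collide, and this forces additive structure on the lines.

\begin{claim}\label{claimstructure}
Let $\X_\lambda\subseteq\A_\lambda$, $\lambda\in\Lambda$, be sets of size $t$, where $|\Lambda|t^2\gtrsim E$. For at least half of the $\lambda\in\Lambda$ there is $\B_\lambda\subseteq\X_\lambda$ with $|\B_\lambda|\approx|\B_\lambda+\B_\lambda|\approx t$. The same holds with the sets $\A^\rho$ in place of the sets $\A_\lambda$.
\end{claim}

\begin{proof}
It suffices to find one $\lambda$ with $E^+(\X_\lambda)\gtrsim t^3$, for we can then apply Theorem \ref{BSG}, remove $\lambda$ and repeat. The argument applies equally to the transpose of $\A$, which gives the last assertion.

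Take the boxes of Lemma \ref{lemmapartition}. For each $\lambda$, summing over the boxes,
$$\sum|U\cap\X_\lambda||V\cap\X_\lambda|=t^2\quad\text{and}\quad\sum(|U\cap\X_\lambda|+|V\cap\X_\lambda|)\leq Qt.$$
So in some box both intersections have at least $u=\lceil t/Q\rceil$ elements. Assign $\lambda$ to such a box. Since $\sum|U+V|\leq Q|\A+\A|$, some box $U\times V$ receives $L\geq|\Lambda||U+V|/(Q|\A+\A|)$ slopes. For this box,
$$|U+V||\A+\A|\leq KLu^2$$
with a positive integer $K\lesssim1$. As $u\leq|U+V|$ and $u\leq n$, we have $L\gtrsim n^{1/3}$. For each of these $L$ slopes, fix $U_\lambda\subseteq U\cap\X_\lambda$ and $V_\lambda\subseteq V\cap\X_\lambda$ of size $u$.

Number the slopes from $1$ to $L$. For every prime $p\in[QK,2QK]$, apply Theorem \ref{thmpacking} to each residue class modulo $p$. (The classes have at least three elements if $c_0$ is small.) There are $\gg QK/\log n$ such primes, each yields $\gg_kL$ pairs, and a given pair occurs for $O(\log n)$ primes. Hence we can choose $2KL$ of the pairs $(\lambda,\mu)$, distinct even as unordered pairs. Their balls fall into $\lesssim1$ families of disjoint balls, and a ball meets $O_k(1)$ balls of at least its own size in each family. So $\lesssim L$ pairs of these balls intersect.

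For each chosen pair, the points (\ref{sum}) with $b\in U_\lambda$ and $d\in V_\mu$ form a set of size $u^2$. These $2KL$ sets have a union of size at most $KLu^2$, so their pairwise intersections have total size at least $KLu^2$. Only $\lesssim L$ of the intersections are non-empty, so one of them has size $\gtrsim u^2$. This gives $\gtrsim t^2$ solutions of
$$x_1+x_2=x_3+x_4,\qquad\lambda_1x_1+\lambda_2x_2=\lambda_3x_3+\lambda_4x_4,\qquad x_i\in\X_{\lambda_i},$$
where, after relabelling, $\lambda_4\notin\{\lambda_1,\lambda_2,\lambda_3\}$. Eliminating $x_4$ leaves $y_1x_1+y_2x_2=y_3x_3$, and the matrices $y_i=\lambda_i-\lambda_4$ are invertible by (\ref{block}). By two applications of the Cauchy--Schwarz inequality, this equation has at most $t^{1/2}E^+(\X_{\lambda_1})^{1/4}E^+(\X_{\lambda_2})^{1/4}$ solutions. One of the two energies is therefore $\gtrsim t^3$.
\end{proof}

At this point \cite{KONSHK,BASLUN} bring in the productset. The reduction in Section \ref{sectiontwo} keeps track of the energy only, so we proceed differently, and count the lines that contain a given triple.

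\begin{proof}[Proof of Proposition \ref{propsaving}]
Dyadic pigeonholing and Claim \ref{claimstructure} give a number $t$, a set $\Lambda$ of $L$ slopes with $Lt^2\approx E$, and sets $\B_\lambda\subseteq\A_\lambda$ with $|\B_\lambda|\approx|\B_\lambda+\B_\lambda|\approx t$. By (\ref{subsets}), $E(\B_\lambda)\lesssim t^2$. Put $\tau=E/n^2$. Since $\sum|\A_\lambda|=n^2$, we have $t\gtrsim\tau\gtrsim n^{2/3}$.

A \emph{chord} is a triple $(\lambda,b,b')$ with $\lambda\in\Lambda$ and $b,b'\in\B_\lambda$ for which
$$Y(\lambda,b,b')=\{x\in\B_\lambda:x+b'-b\in\B_\lambda\}$$
has at least $E^+(\B_\lambda)/(2|\B_\lambda|^2)$ elements. We have $E^+(\B_\lambda)\geq|\B_\lambda|^4/|\B_\lambda+\B_\lambda|\gtrsim t^3$. So this threshold is $\approx t$, and there are $\approx Lt^2\approx E$ chords.

Let $w(\rho)$ be the number of chords with $b^{-1}b'=\rho$. Such a chord is determined by $b,\lambda b\in\A^\rho$, so $w(\rho)\leq|\A^\rho|^2$. Using (\ref{mixed}) for the first sum, we have
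$$\sum_\rho w(\rho)^2\lesssim L^2t^2\approx LE,\qquad\sum_\rho|\A^\rho|^2=E,\qquad\sum_\rho\tau|\A^\rho|=E.$$
We may therefore discard some ratios $\rho$, carrying at most half of the chords, so that the others satisfy $w(\rho)\lesssim L$, $w(\rho)\gtrsim|\A^\rho|^2$ and $w(\rho)\gtrsim\tau|\A^\rho|$. For these,
$$\tau^2\lesssim|\A^\rho|^2\lesssim L\approx n^2\tau/t^2\lesssim n^2/\tau\lesssim\tau^2.$$
Consequently $t\approx\tau\approx|\A^\rho|\approx n^{2/3}$ and $E\approx n^{8/3}$. There remain $\approx n^2t$ chords, and a pair $(b,b')$ belongs to $\lesssim t$ of them.

Let $\theta=n^{0.52}$. Call a remaining chord $(\lambda,b,b')$ \emph{heavy} if, for at least half of the $x\in Y(\lambda,b,b')$, more than $\theta$ of the sets $\B_\mu$ contain $\{b,b',x\}$. Otherwise call it \emph{light}.

\smallskip
\emph{Case 1: at least half of the remaining chords are heavy.}
Then $\gtrsim n^2$ pairs $(b,b')$ belong to $\gtrsim t$ heavy chords each, and these pairs have $\gtrsim n^2/t\approx E/t^2$ different ratios $\rho$. Fix one such pair $(b,b')$ for each of these ratios, and consider
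$$\{\mu b:(\mu,b,b')\text{ is heavy}\}\subseteq\A^\rho.$$
Trim these sets to a common size $\approx t$ and apply Claim \ref{claimstructure}. One of them has a subset $\C$ with $|\C|\approx|\C+\C|\approx t$. With the corresponding $\rho,b,b'$, put $\Gamma=\C b^{-1}$. Then $E(\Gamma)=E(\C)\lesssim t^2$ by (\ref{subsets}).

By heaviness, there are $\gtrsim t^2\theta$ triples $(\mu,x,\lambda)$ with $\mu\in\Gamma$ and $b,b',x\in\B_\mu\cap\B_\lambda$. Only $|\A^\rho|\lesssim t$ slopes $\lambda$ can occur. So, for some $\lambda$, there are $\gtrsim t\theta$ pairs $(\mu,x)\in\Gamma\times\B_\lambda$ with $\mu x\in\A$. By the Cauchy--Schwarz inequality and (\ref{mixed}),
$$\frac{t^2\theta^2}{n}\lesssim E(\Gamma)^{1/2}E(\B_\lambda)^{1/2}\lesssim t^2.$$
Thus $n^{0.04}\lesssim1$, a contradiction.

\smallskip
\emph{Case 2: at least half of the remaining chords are light.}
Now there is a set $G$ of $\gtrsim n^2$ pairs $(b,b')$, each belonging to $\gtrsim t$ light chords. For such a pair there are $\gtrsim t^2/\theta$ different $x\in\A$ with $x+b'-b\in\A$. Hence
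$$Z=\{b'-b:(b,b')\in G\}\quad\text{satisfies}\quad|Z|\lesssim n^2\theta/t^2\approx n^{2/3}\theta.$$
Let $\A'$ consist of the $b$ that are the first entry of at least $|G|/(2n)$ pairs of $G$. Every element of $\A'$ has $\gtrsim n$ representations $x-f$ with $x\in\A$ and $f\in Z$. There are $\gtrsim E$ chords $(\lambda,b,b')$ with $b\in\A'$, and each gives a different solution of $ab^{-1}=a'b'^{-1}$ with $b\in\A'$. So (\ref{holder}) gives $E(\A')\gtrsim E$. Choose $L'\leq n^2$ slopes $\lambda$ with $|\A'_\lambda|\geq t'$, where $L't'^2\gtrsim E$.

We finish with a count on two grids, as in Rudnev and Stevens \cite{RUDSTE}. For each of these slopes, the equation $x-f=\lambda(y-g)$ has $\gtrsim t'n^2$ solutions with $x,y\in\A$ and $f,g\in Z$. It says that the points $(-g,x)\in P_1=(-Z)\times\A$ and $(-y,f)\in P_2=(-\A)\times Z$ lie on a common line $\ell=\{(p,q):q-\lambda p=\text{const}\}$. Summing over all lines with these $L'$ slopes, for $i=1$ or $i=2$ we have
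$$L't'n^2\lesssim\sum_\ell|\ell\cap P_i|^2.$$
Put $N=n^{5/3}\theta$, so that $|P_i|\lesssim N$ and $N\geq n^2\geq L'$. By (\ref{block}), two of our lines share at most one point. So by Theorem \ref{ST}, for $j\geq2$ there are $\lesssim N^2/j^3+N/j$ lines with at least $j$ points of $P_i$. No line has more than $n$ points of $P_i$, and the total number of incidences is $L'|P_i|$. Splitting the sum at $j=2\sqrt{N/L'}$, we get
$$\sum_\ell|\ell\cap P_i|^2\lesssim jL'N+N^2/j+Nn\lesssim N^{3/2}L'^{1/2}.$$
Therefore $n^{8/3}\lesssim L't'^2\lesssim N^3/n^4=n^{2.56}$, again a contradiction.
\end{proof}

Now let $\A$ satisfy (\ref{block}), with $|\A|\leq n$ and $\kappa\leq M$ on $\A$. Then
\begin{equation}\label{energy2}
E(\A)\ll_{k,M}n^{-c_0/2}\big(|\A+\A|+n^{1/3}|\A|\big)^2.
\end{equation}
To see this, we may assume that $n$ is large and, after splitting $\A$ into $O_{k,M}(1)$ classes, that $\A$ is normalized. If $|\A|\leq n^{1/2}$, then (\ref{energy2}) follows from $E(\A)\leq|\A|^3$. Otherwise it follows from Proposition \ref{propsaving}. Taking $n=|\A|$ and using (\ref{CS}), we complete the proof of Theorem \ref{thmmatrix}.

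\section{Two by two matrices}\label{sectiontwo}
Let $k=2$. We call a set $\B$ \emph{balanced} if there are invertible $g,h$ such that $\kappa\leq10^7$ on $g\B h$ or on its transpose. Both (\ref{energy1}) and (\ref{energy2}) hold for balanced sets, with absolute constants. The next proposition transfers them to all sets.

\begin{proposition}\label{propreduction}
Let $\A$ be a set of $n\geq2$ invertible $2$ by $2$ matrices, let $w\geq0$, and put $\sigma(\B)=|\B+\B|+w|\B|$. Suppose that $E(\B)\leq K\sigma(\B)^2$ for all balanced $\B\subseteq\A$. Then
$$E(\A)\leq e^{O(\sqrt{\log n})}K\sigma(\A)^2.$$
\end{proposition}

Theorem \ref{thmtwo} follows from this and (\ref{CS}). For its first half take $w=0$ and use (\ref{energy1}). For its second half take $w=n^{1/3}$ and use (\ref{energy2}).

We let matrices act on $\Cplx\cup\{\infty\}$ by $a(z)=(a_{11}z+a_{12})/(a_{21}z+a_{22})$. For any matrix $a$ with $a_{21}\neq0$, invertible or not, put
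$$u(a)=a_{11}/a_{21}\quad\text{and}\quad v(a)=-a_{22}/a_{21}.$$
If $a$ is invertible, these are $a(\infty)$ and $a^{-1}(\infty)$. The following lemma combines Klein's ping-pong argument with a use of the Cauchy--Schwarz inequality modelled on Haagerup's inequality for free groups \cite{HAA}.

\begin{lemma}\label{lemmapingpong}
Let $\mathcal{U}$ and $\mathcal{V}$ be families of pairwise disjoint subsets of $\Cplx$. Suppose that each $a\in\B$ is given $U(a)\in\mathcal{U}$ and $V(a)\in\mathcal{V}$ so that
\begin{enumerate}
\item[(i)] $a$ maps every point outside $V(a)$, including $\infty$, into $U(a)$;
\item[(ii)] $u(a+b)\in U(a)$ if $U(a)=U(b)$, and $v(a+b)\in V(a)$ if $V(a)=V(b)$;
\item[(iii)] $E(\C)\leq K'\sigma(\C)^2$ for every $\C\subseteq\B$ on which $U$ or $V$ is constant.
\end{enumerate}
Then $E(\B)\leq11K'\sigma(\B)^2$.
\end{lemma}

\begin{proof}
By (i), $a^{-1}$ maps every point outside $U(a)$ into $V(a)$. We claim that if $a_1a_2^{-1}a_3a_4^{-1}=I$, then at least two of the equalities
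$$V(a_1)=V(a_2),\quad U(a_2)=U(a_3),\quad V(a_3)=V(a_4),\quad U(a_4)=U(a_1)$$
hold. Suppose that the first three fail. Applying $a_4^{-1},a_3,a_2^{-1},a_1$ in turn to $\infty$, we land in $V(a_4)$, $U(a_3)$, $V(a_2)$ and $U(a_1)$. This is absurd, as $\infty\notin U(a_1)$. If any other three fail, apply the same argument to a cyclic rotation of the word.

Let $\B_U$, $\B_V$ and $\B_{UV}$ be the subsets of $\B$ with prescribed $U(a)$, with prescribed $V(a)$, and with both prescribed. By (ii), the parts of each of these three partitions have disjoint sumsets. Hence each of $\sum\sigma(\B_U)$, $\sum\sigma(\B_V)$ and $\sum\sigma(\B_{UV})$ is at most $\sigma(\B)$. Put $F=K'\sigma(\B)^2$. By (\ref{holder}) and (iii), the number of solutions satisfying the first and third equalities is at most
$$\sum_{V,V'}K'\sigma(\B_V)\sigma(\B_{V'})\leq F,$$
and likewise for the second and fourth. The number satisfying the first and second is at most
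$$K'^{3/4}E(\B)^{1/4}\sum_{U,V}\big(\sigma(\B_V)\sigma(\B_U)\big)^{1/2}\sigma(\B_{UV})^{1/2}\leq F^{3/4}E(\B)^{1/4},$$
by the Cauchy--Schwarz inequality, and likewise for the other three adjacent pairs. So $E(\B)\leq2F+4F^{3/4}E(\B)^{1/4}$, which gives $E(\B)\leq6^{4/3}F$.
\end{proof}

We apply this lemma twice, first with annuli and then with discs.

\begin{lemma}\label{lemmaannuli}
Let $\B$ be a set of at most $n$ matrices with non-zero entries and $|\det a|\geq10^{-5}|a_{11}a_{22}|$. If $E(\C)\leq K\sigma(\C)^2$ for all balanced $\C\subseteq\B$, then $E(\B)\ll(\log n)^8K\sigma(\B)^2$.
\end{lemma}

\begin{proof}
For $a\in\B$ define the interval
$$J(a)=\big[\tfrac13\min(|a(0)|,|a(\infty)|),\ 3\max(|a(0)|,|a(\infty)|)\big],$$
and define $J(a^{-1})$ in the same way. The formulas
$$a(z)=a(\infty)\,\frac{1-a^{-1}(0)/z}{1-a^{-1}(\infty)/z}=a(0)\,\frac{1-z/a^{-1}(0)}{1-z/a^{-1}(\infty)}$$
show that $|a(z)|\in J(a)$ whenever $|z|\notin J(a^{-1})$.

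Any $n$ intervals can be arranged in $O(\log n)$ levels, and each level in groups, so that the intervals of a group share a point, while different groups of the same level have disjoint unions. Indeed, pick a point with at most half of the intervals entirely on either side of it, let those containing it form the first level, and continue recursively on both sides. Do this for the intervals $J(a)$, and separately for the intervals $J(a^{-1})$. Split $\B$ into $O((\log n)^2)$ classes according to the two levels and to the quadrants containing $a_{11}$, $a_{21}$ and $a_{22}$. It suffices to verify the assumptions of Lemma \ref{lemmapingpong}, with $K'=K$, in each class.

Let $U(a)$ be the annulus of those $z$ for which $|z|$ lies in the union of the group of $J(a)$. Define $V(a)$ similarly from $J(a^{-1})$. We have seen that (i) holds. Numbers in the same quadrant satisfy $|x+y|\geq(|x|+|y|)/\sqrt2$. So $|u(a+b)|$ lies between $|u(a)|$ and $|u(b)|$ up to a factor $\sqrt2$, and the same goes for $v$. This gives (ii).

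For (iii), suppose that $U$ is constant on $\C$. After multiplying $\C$ on the left by a diagonal matrix, we have $1\in J(a)$ for all $a\in\C$. Put $\alpha=a(\infty)$ and $\beta=a(0)$, so that $\min(|\alpha|,|\beta|)\leq3$ and $\max(|\alpha|,|\beta|)\geq1/3$. The assumption on the determinant reads $|\alpha-\beta|\geq10^{-5}|\alpha|$, which implies $|\alpha-\beta|\geq10^{-5}\max(|\alpha|,|\beta|)/2$. Hence
$$|\det\tilde a|=\frac{|\alpha-\beta|}{(1+|\alpha|)(1+|\beta|)}\geq\frac{10^{-5}}{32},$$
and $\kappa(a)\leq2/|\det\tilde a|\leq10^7$. So $\C$ is balanced. If $V$ is constant on $\C$, the same argument applies to the transpose, since $J(a^T)$ consists of the reciprocals of the points of $J(a^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propreduction}]
Multiplying $\A$ on the left by a generic matrix, we may assume that $a_{21}\neq0$ for all $a\in\A$. Then
$$a(z)=u(a)+\frac{\delta(a)}{z-v(a)},\qquad\text{where }\delta(a)=-\frac{\det a}{a_{21}^2}.$$
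Let $\Phi(x)$ be the least number such that $E(\B)\leq\Phi(x)^4K\sigma(\B)^2$ for all $\B\subseteq\A$ with $|\B|\leq x$, with $\Phi(x)=0$ for $x<1$. Put $r=e^{\sqrt{\log n}}\geq2$. We are going to show that
\begin{equation}\label{recursion}
\Phi(x)\ll\Phi(x/r)+r^4(\log n)^2.
\end{equation}
Iterating this $O(\sqrt{\log n})$ times proves the proposition.

Singletons are balanced, so let $2\leq|\B|\leq x$. Sort the real parts of the $u(a)$, $a\in\B$, with multiplicity, and keep every $(\lfloor|\B|/r\rfloor+1)$-th of them. Do the same with the imaginary parts. The resulting grid $\Xi\subset\Cplx$ has between $1$ and $r^2$ points, and an axis-parallel square avoiding $\Xi$ contains $u(a)$ for at most $x/r$ elements $a\in\B$. Construct $\Omega$ in the same way from the $v(a)$. We call $a$ \emph{contracting} if
$$|\delta(a)|\leq10^{-5}\operatorname{dist}(u(a),\Xi)\operatorname{dist}(v(a),\Omega).$$

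The other elements of $\B$ fall into at most $r^4$ classes, in each of which $|\delta(a)|>10^{-5}|u(a)-\xi||v(a)-\omega|$ for fixed $\xi,\omega$. In such a class, the matrices
$$a'=\begin{pmatrix}1&-\xi\\0&1\end{pmatrix}a\begin{pmatrix}1&\omega\\0&1\end{pmatrix}$$
satisfy $|\det a'|>10^{-5}|a'_{11}a'_{22}|$. A small perturbation of $\xi$ and $\omega$ preserves this and makes all entries non-zero. By Lemma \ref{lemmaannuli} and the subadditivity of $E^{1/4}$, these classes account for the second term of (\ref{recursion}).

Let $a$ be contracting. Since $\delta(a)\neq0$, we have $u(a)\notin\Xi$ and $v(a)\notin\Omega$. Take the half-open dyadic square containing $u(a)$ whose side $h$ satisfies
$$100h\leq\operatorname{dist}(u(a),\Xi)<200h,$$
and let $U(a)$ be the concentric closed disc of radius $3h$. Define $h'$ and $V(a)$ in the same way from $v(a)$ and $\Omega$. If two discs $U(a)$ and $U(b)$ meet, then the distances of $u(a)$ and $u(b)$ from $\Xi$ are comparable, and hence so are the radii. Each disc therefore meets $O(1)$ other discs, and the discs can be coloured with $O(1)$ colours so that distinct discs of the same colour are disjoint. The same is true of the discs $V(a)$. Split the contracting elements into $O(1)$ classes according to the two colours and the quadrant of $a_{21}$.

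We check the assumptions of Lemma \ref{lemmapingpong} in each class. If $z\notin V(a)$, then $|z-v(a)|\geq2h'$. Since $|\delta(a)|\leq hh'$, we get $|a(z)-u(a)|\leq h/2$, and (i) follows. Next,
$$u(a+b)=u(a)+\frac{b_{21}}{a_{21}+b_{21}}\,(u(b)-u(a)),$$
and the fraction has modulus at most $1$. If $U(a)=U(b)$, then $u(a+b)$ is therefore within $\sqrt2h$ of $u(a)$, and lies in $U(a)$. The same holds for $v$, giving (ii). Finally, our squares avoid $\Xi$ and $\Omega$ respectively, so a set on which $U$ or $V$ is constant has at most $x/r$ elements. Thus (iii) holds with $K'=\Phi(x/r)^4K$, and the contracting elements account for the first term of (\ref{recursion}).
\end{proof}

\section{Remarks}
The constant $c$ that comes out of the proof is very small, and we have not computed it. For Hamilton's quaternions we make no claim beyond \cite{BASLUN}.

The statement one would most like is Theorem \ref{thmtwo} for every $k$, with no assumption on conditioning. We have not been able to prove or disprove it for $k\geq3$. Sections \ref{sectionmatrix} and \ref{sectionsaving} work in every dimension, and what is missing is Lemma \ref{lemmapingpong}. For $k=2$, cancellation in a product $a^{-1}b$ occurs only when two points of the projective line are close. In higher dimensions it also occurs when a point is close to a hyperplane, and this relation does not split the set into disjoint parts.

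\begin{thebibliography}{99}
\bibitem{BASLUN} A. Basit and B. Lund, An improved sum-product bound for quaternions, \emph{SIAM J. Discrete Math.} 33 (2019), 1044--1060.
\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, The sum-product conjecture is false for real numbers, arXiv:2605.28781.
\bibitem{CALKOS} P. B. Callahan and S. R. Kosaraju, A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields, \emph{J. ACM} 42 (1995), 67--90.
\bibitem{CHA} M.-C. Chang, Additive and multiplicative structure in matrix spaces, \emph{Combin. Probab. Comput.} 16 (2007), 219--238.
\bibitem{ERDSZE} P. Erd\H{o}s and E. Szemer\'edi, On sums and products of integers, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 213--218.
\bibitem{HAA} U. Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \emph{Invent. Math.} 50 (1979), 279--293.
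\bibitem{HAD} H. Hadwiger, \"Uber Treffanzahlen bei translationsgleichen Eik\"orpern, \emph{Arch. Math.} 8 (1957), 212--213.
\bibitem{JIASHE} X. Jia and J. Shen, Bounds for the real sum-product exponent, arXiv:2612.49722.
\bibitem{KONRUD} S. V. Konyagin and M. Rudnev, On new sum-product-type estimates, \emph{SIAM J. Discrete Math.} 27 (2013), 973--990.
\bibitem{KONSHK} S. V. Konyagin and I. D. Shkredov, On sum sets of sets having small product set, \emph{Proc. Steklov Inst. Math.} 290 (2015), 288--299.
\bibitem{RUDSTE} M. Rudnev and S. Stevens, An update on the sum-product problem, \emph{Math. Proc. Cambridge Philos. Soc.} 173 (2022), 411--430.
\bibitem{SLU} A. van der Sluis, Condition numbers and equilibration of matrices, \emph{Numer. Math.} 14 (1969), 14--23.
\bibitem{SOL} J. Solymosi, Bounding multiplicative energy by the sumset, \emph{Adv. Math.} 222 (2009), 402--408.
\bibitem{SOLTAO} J. Solymosi and T. Tao, An incidence theorem in higher dimensions, \emph{Discrete Comput. Geom.} 48 (2012), 255--280.
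\bibitem{SOLVU} J. Solymosi and V. Vu, Sum-product estimates for well-conditioned matrices, \emph{Bull. Lond. Math. Soc.} 41 (2009), 817--822.
\bibitem{SOLWON} J. Solymosi and C. Wong, An application of kissing number in sum-product estimates, \emph{Acta Math. Hungar.} 155 (2018), 47--60; arXiv:1709.08758.
\bibitem{TAOVU} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\end{thebibliography}

\end{document}
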